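\documentclass[reqno,11pt]{amsart}
\usepackage{geometry}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cD}{\mathcal D}
\newcommand{\ee}{\mathbf e}
\newcommand{\bu}{\boldsymbol u}
\newcommand{\bd}{\boldsymbol\delta}
\newcommand{\bg}{\boldsymbol\gamma}
\newcommand{\be}{\boldsymbol\eta}

\begin{document}
\title[Mobility edges]{Exact Type II and Type III mobility edges:\\ an elementary proof}
\author{Claude}
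\date{Autonomous unpublished manuscript}

\begin{abstract}
A mobility edge is an energy at which the spectral type of an operator changes. Wang and Zhou proved that two dual quasiperiodic models have exact mobility edges, with critical states on one side and localized, respectively extended, states on the other. We give a short, self-contained proof of both theorems. It needs no Lyapunov exponents, Kotani theory, almost reducibility or KAM scheme. The main point is that one interpolation estimate gives localization for the first model and also absolute continuity at every phase for the second.
\end{abstract}

\maketitle

\section{Introduction}

The states of a quantum particle in a quasiperiodic medium may be localized, extended or critical. In spectral terms these correspond to Anderson localization (pure point spectrum with exponentially decaying eigenfunctions), absolutely continuous spectrum and singular continuous spectrum. An energy where one behavior gives way to another is a \emph{mobility edge} (ME). In the terminology of Wang and Zhou \cite{WZ}, it is of
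\begin{itemize}
\item Type I if it lies between extended and localized states;
\item Type II if it lies between critical and localized states;
\item Type III if it lies between critical and extended states.
\end{itemize}
Exact Type I MEs were established in \cite{WXYZZ}. The other two types were obtained in \cite{WZ} for bounded operators with Diophantine frequency. The purpose of this paper is to prove the two main theorems of \cite{WZ} by elementary means.

\subsection{Main results}
Let $\T=\R/\Z$ and $\|x\|_\T=\operatorname{dist}(x,\Z)$. We write $\alpha\in DC$ if there are $c_0,\tau>0$ with $\|j\alpha\|_\T\ge c_0|j|^{-\tau}$ for all integers $j\ne0$. A phase $\theta$ is \emph{non-$2\alpha$-rational} if $2\theta\notin2\alpha\Z+\Z$. This excludes countably many phases.

\subsubsection{Type II ME}
The first model is the mosaic-type Jacobi operator on $\ell^2(\Z)$ introduced in \cite{ZWPZL}, and denoted by $\cH_{c,v,\theta}$ in \cite{WZ}:
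\begin{equation}\label{H}
\begin{aligned}
{[\cH_\theta u]}(2n)&=\lambda u(2n-1)+\cos2\pi(\theta+2n\alpha)\,\big(u(2n)+u(2n+1)\big),\\
{[\cH_\theta u]}(2n+1)&=\lambda u(2n+2)+\cos2\pi(\theta+2n\alpha)\,\big(u(2n)+u(2n+1)\big).
\end{aligned}
\end{equation}

\begin{theorem}[{\cite[Theorem 1.1]{WZ}}]\label{main1}
Let $\alpha\in DC$ and $\lambda>0$. For almost every $\theta\in\T$:
\begin{itemize}
\item the spectrum of $\cH_\theta$ in $(-\lambda,\lambda)$ is purely singular continuous;
\item $\cH_\theta$ has Anderson localization outside $[-\lambda,\lambda]$.
\end{itemize}
\end{theorem}

\subsubsection{Type III ME}
The second model, denoted by $\cS_{J,V,\omega}$ in \cite{WZ}, acts on $\ell^2(\Z,\C^2)$:
\begin{equation}\label{S}
[\cS_\omega\bu](n)=J\bu(n+1)+J\bu(n-1)+V(\omega+2n\alpha)\bu(n),
\end{equation}
where
\[
J=\begin{pmatrix}1&0\\0&0\end{pmatrix},\qquad
V(x)=\lambda\begin{pmatrix}\cos2\pi x&i\sin2\pi x\\-i\sin2\pi x&-\cos2\pi x\end{pmatrix}.
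\]

\begin{theorem}[{\cite[Theorem 1.2]{WZ}}]\label{main2}
Let $\alpha\in DC$ and $\lambda>0$. Then:
\begin{itemize}
\item for every $\omega\in\T$, the spectrum of $\cS_\omega$ outside $[-\lambda,\lambda]$ is purely absolutely continuous;
\item for every non-$2\alpha$-rational $\omega$, the spectrum of $\cS_\omega$ in $(-\lambda,\lambda)$ is purely singular continuous.
\end{itemize}
\end{theorem}

\subsection{Novelty}
The only earlier proof known to us is that of \cite{WZ}. It relies on Avila's global theory \cite{Aglobal}, Kotani theory, the almost reducibility theorem and a KAM scheme. It also develops, for singular Jacobi operators on the strip, a Thouless formula, a relation between the rotation number and the density of states, and subordinacy theory. We neither use nor reprove those results. Apart from the spectral theorem and textbook facts on measures, Fourier analysis and irrational rotations, we quote only the Denjoy--Koksma inequality.

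From \cite{WZ} we keep the observation that \eqref{H}, viewed on a strip, is Aubry dual to \eqref{S}, and the method for excluding eigenvalues. Both are proved below. The simplification comes from three changes.
\begin{itemize}
\item The spectral measures of $\cS_\omega$ are expanded in a Fourier series in $\omega$ that converges in total variation (Proposition \ref{series}). This replaces the whole reducibility analysis.
\item Localization is proved at a scale chosen by a maximum condition (Proposition \ref{twosite}). This removes the Lyapunov exponent and gives constants uniform in the energy.
\item The trace class argument against absolutely continuous spectrum is applied in a shrinking energy window (Theorem \ref{scS}). This replaces global theory and Kotani theory.
\end{itemize}

\subsection{Ideas of the proof, and their sources}

\subsubsection{Singular continuous spectrum}
The Fourier transform of an eigenfunction has a nonzero constant Wronskian, and this contradicts square integrability when a coefficient of the dual equation vanishes. The argument is due to Avila, Jitomirskaya and Marx \cite{AJM}; see also \cite{Han}. It was adapted to the present models in \cite{WZ}. Lemma \ref{wronskian} is a version that covers both models at once.

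Arbitrarily weak bonds exclude absolutely continuous spectrum, as shown by Dombrowski \cite{Dom} and Simon and Spencer \cite{SS}. This settles the matter for $\cH_\theta$. For $\cS_\omega$ the position of the effective barriers depends on the energy. We therefore use a commutator estimate, of a kind going back to Rosenblum \cite{Ros} and Voiculescu \cite{Voi}, into which a spectral projection can be inserted.

\subsubsection{Anderson localization}
Like \cite{WZ}, we follow Jitomirskaya \cite{J99} in combining Lagrange interpolation with Cramer's rule. The determinants are bounded below by their top Fourier coefficient, as in Herman \cite{Her83}. The choice of scale is a simple case of the Pliss lemma \cite{Pliss}. The outcome is a summable form of dynamical localization in expectation. For the almost Mathieu operator, an exponential form was proved by Jitomirskaya and Kr\"uger \cite{JK}.

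\subsubsection{Absolutely continuous spectrum}
Classical duality turns localization into absolute continuity for \emph{almost every} phase \cite{GJLS}. The difficulty is to reach \emph{every} phase, for which \cite{AJ,Aac,WZ} use almost reducibility. We use instead the summability just mentioned. The closest precedent we know is due to Kachkovskiy \cite{Kac}, who turned dynamical localization of a dual family into bounds uniform in the phase in order to prove ballistic transport.

It remains to see that bounded solutions give a Lipschitz bound on the spectral measure. This principle is well known \cite{Sim,Aac}, and we check it directly by a Wronskian computation. Ge and Jitomirskaya \cite{GJ} use currents of dual Bloch waves in a related way to bound the density of states of analytic Schr\"odinger operators.

\section{Preliminaries}

Throughout, $\alpha$ is irrational, $\lambda>0$, and
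\[
\beta=2\alpha,\qquad\theta_n=\theta+n\beta,\qquad\omega_n=\omega+n\beta,\qquad
\ee(x)=e^{2\pi ix},\qquad\widehat u(x)=\sum_nu(n)\ee(-nx).
\]
Inner products are linear in the second argument, and $\chi_B$ is the indicator function of $B$. The vectors $\bd_n,\bg_n\in\ell^2(\Z,\C^2)$ are supported at $n$, with values $(1,0)^{\mathsf T}$ and $(0,1)^{\mathsf T}$.

\subsection{Reduction to scalar equations}
Make the unitary change of variables
\[
\bu(n)=\begin{pmatrix}p_n\\r_n\end{pmatrix}
=\frac1{\sqrt2}\begin{pmatrix}u(2n)+u(2n+1)\\u(2n)-u(2n+1)\end{pmatrix}.
\]
With $v_n=2\cos2\pi\theta_n$, the operator \eqref{H} becomes
\[
[\cH_\theta\bu](n)=v_nJ\bu(n)+\lambda[R\bu](n),\qquad
[R\bu](n)=\frac12\begin{pmatrix}p_{n-1}-r_{n-1}+p_{n+1}+r_{n+1}\\p_{n-1}-r_{n-1}-p_{n+1}-r_{n+1}\end{pmatrix}.
\]
We use this form unless stated otherwise. In the old variables $R$ exchanges the sites $2n-1$ and $2n$, so $R^2=1$. Both $\cH_\theta$ and $\cS_\omega$ have norm at most $\lambda+2$ and are norm continuous in the phase. For both, translation by $m$ sites shifts the phase by $m\beta$.

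For real $E\ne\pm\lambda$ put
\[
t=E/\lambda,\qquad\kappa=(E^2-\lambda^2)/\lambda\ne0.
\]
Let $\bu$ be a formal solution of $\cH_\theta\bu=E\bu$, and set $y_n=v_np_n$. Then $(E-\lambda R)\bu=(y,0)^{\mathsf T}$. Applying $E+\lambda R$ gives
\begin{equation}\label{recover}
2\kappa p_n=y_{n+1}+y_{n-1}+2ty_n,\qquad2\kappa r_n=y_{n-1}-y_{n+1}.
\end{equation}
Thus $y$ determines $\bu$, and
\begin{equation}\label{scalarH}
\cos2\pi\theta_n\,(y_{n+1}+y_{n-1}+2ty_n)=\kappa y_n.
\end{equation}

Similarly, if $\bu=(a,b)^{\mathsf T}$ solves $\cS_\omega\bu=E\bu$, then $(E-V(\omega_n))\bu(n)=(a_{n+1}+a_{n-1},0)^{\mathsf T}$. Apply $E+V(\omega_n)$ and use $V^2=\lambda^2$. We find that $a$ determines $\bu$, and
\begin{equation}\label{scalarS}
(t+\cos2\pi\omega_n)(a_{n+1}+a_{n-1})=\kappa a_n.
\end{equation}

\subsection{The dual Wronskian}
The next lemma applies to \eqref{scalarH} with $(t_1,t_2)=(0,t)$, and to \eqref{scalarS} with $(t_1,t_2)=(t,0)$.

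\begin{lemma}\label{wronskian}
Let $\theta$ be non-$2\alpha$-rational and $t_1,t_2,\kappa\in\R$. Suppose that $0\ne y\in\ell^2(\Z)$ satisfies
\[
(t_1+\cos2\pi\theta_n)w_n=\kappa y_n,\qquad\text{where }w_n=y_{n+1}+y_{n-1}+2t_2y_n.
\]
Then $\Im\big(\ee(-\theta)\widehat w(x+\beta)\overline{\widehat w(x)}\big)$ is almost everywhere equal to a nonzero constant, and $|t_2|>1$.
\end{lemma}

\begin{proof}
All identities hold for almost every $x$. We have $\widehat w(x)=2(t_2+\cos2\pi x)\widehat y(x)$, so $\widehat w\not\equiv0$ and
\[
\ee(-\theta)\widehat w(x+\beta)+\ee(\theta)\widehat w(x-\beta)=q(x)\widehat w(x),\qquad
q(x)=\frac{\kappa}{t_2+\cos2\pi x}-2t_1.
\]
For $F(x)=(\widehat w(x),\ee(-\theta)\widehat w(x+\beta))^{\mathsf T}$ this reads
\begin{equation}\label{F}
\ee(-\theta)F(x+\beta)=\begin{pmatrix}0&1\\-1&q(x+\beta)\end{pmatrix}F(x).
\end{equation}
The matrix is real with determinant one. Hence the set $\{F=0\}$ and the function $\det(\overline F,F)$ are invariant under $x\mapsto x+\beta$. By ergodicity, $F\ne0$ almost everywhere and $\det(\overline F,F)$ is a constant $2id$. Here $d$ is the imaginary part in the statement.

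If $d=0$, then $\overline F=hF$ with $h$ measurable and $|h|=1$. Comparing \eqref{F} with its complex conjugate gives $h(x+\beta)=\ee(-2\theta)h(x)$. A nonzero Fourier coefficient of $h$ then forces $2\theta\in\beta\Z+\Z$, which is excluded. So $d\ne0$. Finally,
\[
\frac{|d|}{|t_2+\cos2\pi x|}\le2|\widehat y(x)|\,|\widehat w(x+\beta)|.
\]
The right side is integrable, so $|t_2|>1$.
\end{proof}

\subsection{A commutator estimate}
Suppose that a bounded self-adjoint operator $A$ has absolutely continuous spectrum in an open set $U$. Then some vector $\phi$ has spectral measure $\chi_B\,dE$, where $B\subset U$ and $|B|=\|\phi\|^2>0$. Indeed, choose $\psi$ with spectral measure $\rho\,dE$ and $\int_U\rho>0$. Take $B=U\cap\{\rho\ge\epsilon\}$ with $\epsilon>0$ small, and $\phi=(\chi_B\rho^{-1/2})(A)\psi$.

\begin{lemma}\label{flux}
Let $\phi$ have spectral measure $\chi_B\,dE$. Let $\Pi$ be an orthogonal projection of finite rank, and write $[A,\Pi]$ as a finite sum $\sum_j\langle\zeta_j,\cdot\rangle\zeta_j'$. Then
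\[
\|\Pi\phi\|^2\le2\pi\sum_j\|\chi_B(A)\zeta_j\|\,\|\chi_B(A)\zeta'_j\|.
\]
\end{lemma}

\begin{proof}
Put $\phi_s=e^{-isA}\phi$. The cyclic subspace of $\phi$ is a copy of $L^2(B)$ inside the range of $\chi_B(A)$. So for each $\zeta$ we can write $\langle\zeta,\phi_s\rangle=\int_Be^{-isE}h(E)\,dE$ with $\|h\|_{L^2}\le\|\chi_B(A)\zeta\|$. This tends to zero as $s\to\infty$ by the Riemann--Lebesgue lemma, and hence $\Pi\phi_s\to0$. Since $\frac{d}{ds}\|\Pi\phi_s\|^2=i\langle\phi_s,[A,\Pi]\phi_s\rangle$, we get
\[
\|\Pi\phi\|^2\le\sum_j\int_0^\infty|\langle\zeta_j,\phi_s\rangle|\,|\langle\zeta_j',\phi_s\rangle|\,ds.
\]
By Plancherel's theorem $\int_\R|\langle\zeta,\phi_s\rangle|^2ds\le2\pi\|\chi_B(A)\zeta\|^2$. Now apply the Cauchy--Schwarz inequality.
\end{proof}

\subsection{Products of sines}
The Denjoy--Koksma inequality \cite[Chapter VI]{Her79} states the following. If $q$ is a continued fraction denominator of $\beta$ and $g$ has bounded variation on $\T$, then $|\sum_{j=0}^{q-1}g(x+j\beta)-q\int_\T g|\le\operatorname{Var}g$ for all $x$.

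\begin{lemma}\label{sines}
Let $\alpha\in DC$ and $g_N(x)=\ln\max\{|2\sin\pi x|,N^{-\tau-3}\}$. As $N\to\infty$,
\[
\sum_{j\in I}g_N(x+j\beta)=o(N),
\]
uniformly over $x\in\T$ and intervals $I\subset\Z$ with at most $N$ points.
\end{lemma}

\begin{proof}
Both $\operatorname{Var}g_N$ and $\|g_N\|_\infty$ are $O(\ln N)$, and $\int_\T g_N\to\int_\T\ln|2\sin\pi x|\,dx=0$. Let $q$ be the largest continued fraction denominator of $\beta$ with $q\le\sqrt N$. Then $c_0(2q)^{-\tau}\le\|q\beta\|_\T\le N^{-1/2}$, so $q$ is at least a constant times $N^{1/(2\tau)}$. Cut $I$ into blocks of length $q$ and one shorter block. The modulus of the sum is at most
\[
N\Big|\int_\T g_N\Big|+\frac Nq\operatorname{Var}g_N+q\|g_N\|_\infty=o(N).\qedhere
\]
\end{proof}

\section{Mobility edges between critical and localized states}

\subsection{Singular continuous spectrum of $\cH$}

\begin{theorem}\label{scH}
For irrational $\alpha$ and non-$2\alpha$-rational $\theta$, the spectrum of $\cH_\theta$ in $(-\lambda,\lambda)$ is purely singular continuous.
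\end{theorem}

\begin{proof}
By \eqref{scalarH} and Lemma \ref{wronskian}, an eigenvalue $E\ne\pm\lambda$ has $|t|>1$. So there is none in $(-\lambda,\lambda)$.

Let $\phi$ have spectral measure $\chi_B\,dE$. In the original variables \eqref{H}, let $\Pi$ project onto the sites $2l+1,\dots,2m$. The two bonds leaving this interval have weights $\cos2\pi\theta_l$ and $\cos2\pi\theta_m$, and each contributes two rank-one terms to $[\cH_\theta,\Pi]$. Lemma \ref{flux} gives
\[
\|\Pi\phi\|^2\le4\pi\big(|\cos2\pi\theta_l|+|\cos2\pi\theta_m|\big).
\]
Let $l\to-\infty$ and $m\to+\infty$ along sequences with $\theta_l,\theta_m\to1/4$ in $\T$. Then $\phi=0$, so there is no absolutely continuous spectrum.
\end{proof}

\subsection{Anderson localization of $\cH$}

\begin{theorem}\label{AL}
Let $\alpha\in DC$. For almost every $\theta$, the operator $\cH_\theta$ has Anderson localization outside $[-\lambda,\lambda]$.
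\end{theorem}

From now on we fix $\xi>0$ and work on the open set
\[
U=\{E\in\R:\lambda e^{2\xi}<|E|<\lambda+3\}.
\]
Countably many such sets cover the spectrum of either model outside $[-\lambda,\lambda]$, so it suffices to determine the spectral types on $U$. Define
\begin{equation}\label{Theta}
\Theta_N=\{\theta:\|2\theta+j\beta\|_\T\ge N^{-3}\text{ for all }|j|\le3N\},\qquad\text{so that }|\T\setminus\Theta_N|\le14N^{-2}.
\end{equation}
The key estimate says that a solution cannot be large at two distant sites.

\begin{proposition}\label{twosite}
Let $\alpha\in DC$. There are $c,N_0>0$, depending only on $\alpha,\lambda,\xi$, with the following property. If $N=|n|\ge N_0$, $\theta\in\Theta_N$ and $E\in U$, then every formal solution of $\cH_\theta\bu=E\bu$ satisfies
\[
|\bu(0)|\,|\bu(n)|\le e^{-cN}\sum_{|m|\le2N}|\bu(m)|^2.
\]
\end{proposition}

\begin{proof}
We take $N$ large. All constants and all $o(N)$ bounds depend only on $\alpha,\lambda,\xi$.

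\emph{Step 1: determinants.} Let $T_k$ be the $k\times k$ tridiagonal matrix with $2t$ on the diagonal and $1$ on the two adjacent diagonals. Equation \eqref{scalarH}, multiplied by $2$ and restricted to $[0,k-1]$, has determinant
\[
P_k(\theta)=\det\big(\operatorname{diag}(v_0,\dots,v_{k-1})\,T_k-2\kappa\big),\qquad P_0=1.
\]
This is a trigonometric polynomial in $\theta$ of degree at most $k$. Reversing the order of the sites shows that $P_k(\theta)=P_k(-\theta-(k-1)\beta)$. Therefore
\begin{equation}\label{even}
P_k(\theta)=Q_k\big(\cos2\pi(\theta+(k-1)\alpha)\big)
\end{equation}
for a polynomial $Q_k$ of degree at most $k$.

The coefficient of $\ee(k\theta)$ in $P_k$ has modulus $d_k=|\det T_k|$. We have $d_0=1$, $d_1=2|t|$ and $d_{k+1}\ge2|t|d_k-d_{k-1}$. Since $|t|>e^{2\xi}$, induction gives $d_{k+1}\ge|t|d_k$. Also, a determinant is bounded by the product of the $\ell^1$ norms of its rows. So $M_k=\max_\T|P_k|$ satisfies
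\[
e^{2\xi k}\le M_k\le e^{Kk}
\]
for a constant $K$.

\emph{Step 2: the scale.} Choose $k\in\{0,\dots,N\}$ for which $M_ke^{-\xi k}$ is largest. Then $e^{Kk}\ge M_ke^{-\xi k}\ge M_Ne^{-\xi N}\ge e^{\xi N}$. Hence
\begin{equation}\label{scale}
\xi N/K\le k\le N,\qquad M_j\le e^{-\xi(k-j)}M_k\quad(0\le j\le k).
\end{equation}

\emph{Step 3: interpolation.} Let $I_0=\Z\cap[-4k/5,-k/5]$ and $I=I_0\cup(I_0+n)$. The two intervals are disjoint, so $I$ has at least $6k/5-2\ge k+1$ points. Put $x_l=\theta_l+(k-1)\alpha$. For distinct $j,l\in I$,
\[
x_j-x_l=(j-l)\beta,\qquad x_j+x_l=2\theta+(j+l+k-1)\beta,
\]
with $0<|j-l|\le2N$ and $|j+l+k-1|\le3N$. As $\alpha\in DC$ and $\theta\in\Theta_N$, it follows that
\begin{equation}\label{separated}
|2\sin\pi(x_j\pm x_l)|\ge N^{-\tau-3}.
\end{equation}
In particular the nodes $\cos2\pi x_l$, $l\in I$, are distinct. By \eqref{even} and Lagrange's formula,
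\[
|Q_k(\cos2\pi x)|\le\sum_{l\in I}|P_k(\theta_l)|\prod_{j\in I\setminus\{l\}}
\frac{|2\sin\pi(x_j+x)|\,|2\sin\pi(x_j-x)|}{|2\sin\pi(x_j+x_l)|\,|2\sin\pi(x_j-x_l)|}.
\]
The set $I\setminus\{l\}$ consists of at most three intervals, each with at most $N$ points. By Lemma \ref{sines}, the product of the numerators is at most $e^{o(N)}$. By \eqref{separated} the truncation in $g_N$ does not affect the denominators, so their product is at least $e^{-o(N)}$. Maximizing over $x$, we find $l\in I$ with
\begin{equation}\label{large}
|P_k(\theta_l)|\ge e^{-o(N)}M_k.
\end{equation}

\emph{Step 4: decay.} Let $n_*\in\{0,n\}$ be such that $l\in I_0+n_*$, and let $|m-n_*|\le1$. Then $m-l$ and $l+k-1-m$ both lie in $[0,4k/5+1]$. Cramer's rule for \eqref{scalarH} on $[l,l+k-1]$ gives
\[
P_k(\theta_l)\,y_m=\pm\,v_l\cdots v_m\,P_{l+k-1-m}(\theta_{m+1})\,y_{l-1}
\pm v_m\cdots v_{l+k-1}\,P_{m-l}(\theta_l)\,y_{l+k}.
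\]
Since $|v_j|=|2\sin\pi(\theta_j+\frac14)|\,|2\sin\pi(\theta_j-\frac14)|$, Lemma \ref{sines} bounds the modulus of both products of the $v_j$ by $e^{o(N)}$. Together with \eqref{scale} and \eqref{large}, this yields
\[
|y_m|\le e^{-\xi k/5+o(N)}\big(|y_{l-1}|+|y_{l+k}|\big).
\]
The sites $l-1$ and $l+k$ lie in $[-2N,2N]$, and $|y_j|\le2|\bu(j)|$. On $U$, both $|t|$ and $1/|\kappa|$ are bounded. So \eqref{recover} gives
\[
|\bu(n_*)|\le e^{-cN}\max_{|j|\le2N}|\bu(j)|,\qquad c=\xi^2/(10K).
\]
The other factor of $|\bu(0)|\,|\bu(n)|$ is at most the same maximum.
\end{proof}

We now integrate this estimate. Fix $\be\in\{\bd_0,\bg_0\}$, let $\mu_\theta$ be its spectral measure for $\cH_\theta$, and consider the $\C^2$-valued measures
\[
\nu_{\theta,n}(B)=[\chi_B(\cH_\theta)\be](n).
\]
Project $\bd_n$ and $\bg_n$ onto the cyclic subspace of $\be$, which is a copy of $L^2(\mu_\theta)$. This shows that $\nu_{\theta,n}$ has a density:
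\begin{equation}\label{density}
d\nu_{\theta,n}(E)=\bu_E(n)\,d\mu_\theta(E),\qquad\int|\bu_E(n)|^2d\mu_\theta(E)\le2.
\end{equation}
For every Borel set $B$ we have $[\cH_\theta\chi_B(\cH_\theta)\be](n)=\int_BE\,d\nu_{\theta,n}$ and $\langle\be(0),\nu_{\theta,0}(B)\rangle=\mu_\theta(B)$. Hence, for $\mu_\theta$-almost every $E$, the sequence $\bu_E$ solves $\cH_\theta\bu_E=E\bu_E$ and $|\bu_E(0)|\ge1$.

\begin{corollary}\label{summable}
Let $\alpha\in DC$. The total variations of the measures $\nu_{\theta,n}$ on $U$ satisfy
\[
\sum_{n\in\Z}\int_\T|\nu_{\theta,n}|(U)\,d\theta<\infty.
\]
\end{corollary}

\begin{proof}
Since $U$ is open and $\nu_{\theta,n}$ is weakly continuous in $\theta$, the integrand is lower semicontinuous, hence measurable. By \eqref{density} it is at most $\sqrt2$. If $N=|n|\ge N_0$ and $\theta\in\Theta_N$, then Proposition \ref{twosite} and \eqref{density} give
\[
|\nu_{\theta,n}|(U)\le\int_U|\bu_E(0)|\,|\bu_E(n)|\,d\mu_\theta(E)\le2(4N+1)e^{-cN}.
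\]
By \eqref{Theta}, the $n$th term of the series is $O(n^{-2})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{AL}]
By Corollary \ref{summable}, $\int_U\sum_n|\bu_E(n)|\,d\mu_\theta(E)<\infty$ for almost every $\theta$. Then $0\neq\bu_E\in\ell^1$ for $\mu_\theta$-almost every $E\in U$, so $\mu_\theta|_U$ is carried by the countable set of eigenvalues. By translation, for almost every $\theta$ the same holds for the spectral measures of all $\bd_m$ and $\bg_m$. Thus the spectrum in $U$ is pure point.

By \eqref{Theta} and the Borel--Cantelli lemma, for almost every $\theta$ and each $m$ we have $\theta_m\in\Theta_N$ for all large $N$. Let $\bu$ be a normalized eigenfunction with eigenvalue in $U$, and pick $m$ with $\bu(m)\ne0$. Proposition \ref{twosite} at the phase $\theta_m$ gives $|\bu(m+n)|\le e^{-c|n|}/|\bu(m)|$ for all large $|n|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
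Combine Theorems \ref{scH} and \ref{AL}.
\end{proof}

\section{Aubry duality}

\subsection{Duality for solutions}
For $\bu\in\ell^1(\Z,\C^2)$, the formula for $R$ gives $\lambda\widehat{R\bu}=V\widehat\bu$. Hence
\[
\widehat{\cH_\theta\bu}(x)=\ee(-\theta)J\widehat\bu(x+\beta)+\ee(\theta)J\widehat\bu(x-\beta)+V(x)\widehat\bu(x).
\]
Define a bounded sequence by $[\cD_{\theta,\omega}\bu](m)=\ee(-m\theta)\widehat\bu(\omega_m)$. Evaluating the last identity at $x=\omega_m$, we get
\begin{equation}\label{dual}
\cS_\omega\cD_{\theta,\omega}\bu=\cD_{\theta,\omega}\cH_\theta\bu\qquad\text{for all }\theta,\omega\in\T.
\end{equation}

\subsection{Duality for spectral measures}
Keep $\be\in\{\bd_0,\bg_0\}$, and put $\nu_n=\int_\T\nu_{\theta,n}\,d\theta$.

\begin{proposition}\label{series}
Let $\alpha\in DC$. For every $\omega\in\T$ and every Borel set $B\subset U$,
\begin{equation}\label{expansion}
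[\chi_B(\cS_\omega)\be](0)=\sum_{n\in\Z}\ee(-n\omega)\,\nu_n(B).
\end{equation}
In particular, if $\chi_B(\cH_\theta)=0$ for almost every $\theta$, then $\chi_B(\cS_\omega)\be=0$ for every $\omega$.
\end{proposition}

\begin{proof}
Since $[\cD_{\theta,\omega}\be](m)=\ee(-m\theta)\be(0)$, we have $\int_\T\cD_{\theta,\omega}\be\,d\theta=\be$ at each site. If $g$ is a polynomial, then $g(\cS_\omega)$ and $g(\cH_\theta)$ have finite range, and \eqref{dual} gives $[g(\cS_\omega)\be](0)=\int_\T[\cD_{\theta,\omega}g(\cH_\theta)\be](0)\,d\theta$. That is,
\begin{equation}\label{test}
[g(\cS_\omega)\be](0)=\sum_n\ee(-n\omega)\int g\,d\nu_n.
\end{equation}

Now let $g$ be continuous with compact support in $U$, and approximate it by polynomials uniformly on $[-\lambda-2,\lambda+2]$. We see that the left side of \eqref{test} is a continuous function of $\omega$ whose Fourier series is the right side. By Corollary \ref{summable}, $\sum_n|\nu_n|(U)<\infty$. So this series converges absolutely, and \eqref{test} holds at every $\omega$.

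For fixed $\omega$, the two sides of \eqref{expansion} are therefore finite measures on $U$ with the same integrals against all such $g$. Hence they coincide. The last assertion follows since $\|\chi_B(\cS_\omega)\be\|^2=\langle\be(0),[\chi_B(\cS_\omega)\be](0)\rangle$.
\end{proof}

\section{Mobility edges between critical and extended states}

\subsection{Singular continuous spectrum of $\cS$}

\begin{theorem}\label{scS}
For irrational $\alpha$ and non-$2\alpha$-rational $\omega$, the spectrum of $\cS_\omega$ in $(-\lambda,\lambda)$ is purely singular continuous.
\end{theorem}

\begin{proof}
An eigenvalue in $(-\lambda,\lambda)$ would give a nonzero $\ell^2$ solution of \eqref{scalarS}. This contradicts Lemma \ref{wronskian}, since here $t_2=0$.

Let $\phi$ have spectral measure $\chi_B\,dE$ with $B\subset(-\lambda,\lambda)$. We must show that $|B|=0$. Fix $E\in(-\lambda,\lambda)$, and write $E=-\lambda\cos2\pi x$, so that $\sin2\pi x\ne0$. Put $I=[E-\epsilon,E+\epsilon]$. If $\Pi$ projects onto the sites $l+1,\dots,m$, then
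\[
[\cS_\omega,\Pi]=\langle\bd_m,\cdot\rangle\bd_{m+1}-\langle\bd_{m+1},\cdot\rangle\bd_m
+\langle\bd_{l+1},\cdot\rangle\bd_l-\langle\bd_l,\cdot\rangle\bd_{l+1}.
\]
Apply Lemma \ref{flux} to $\chi_I(\cS_\omega)\phi$, whose spectral measure is $\chi_{B\cap I}\,dE$. After translating the sites $l$ and $m$ to the origin, we obtain
\[
\|\Pi\chi_I(\cS_\omega)\phi\|^2\le4\pi\big(\|\chi_I(\cS_{\omega_l})\bd_0\|+\|\chi_I(\cS_{\omega_m})\bd_0\|\big).
\]
Let $l\to-\infty$ and $m\to+\infty$ along sequences with $\omega_l,\omega_m\to x$ in $\T$. The spectral measures of $\bd_0$ converge weakly and $I$ is closed, so
\[
|B\cap I|\le8\pi\|\chi_I(\cS_x)\bd_0\|.
\]
By the choice of $x$ we have $(\cS_x-E)\bg_0=i\lambda\sin2\pi x\;\bd_0$. Therefore, as $\epsilon\to0$,
\[
\lambda|\sin2\pi x|\,\|\chi_I(\cS_x)\bd_0\|\le\epsilon\,\|\chi_{I\setminus\{E\}}(\cS_x)\bg_0\|=o(\epsilon).
\]
So $B$ has density zero at every point of $(-\lambda,\lambda)$. By Lebesgue's density theorem, $|B|=0$.
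\end{proof}

\subsection{Purely absolutely continuous spectrum of $\cS$}

\begin{theorem}\label{acS}
Let $\alpha\in DC$. For every $\omega$, the spectrum of $\cS_\omega$ outside $[-\lambda,\lambda]$ is purely absolutely continuous.
\end{theorem}

We first bound the spectral measures of $\cS_\omega$ near an eigenvalue of the dual model.

\begin{lemma}\label{lipschitz}
Let $\theta$ be non-$2\alpha$-rational, and suppose that $\cH_\theta\bu=E\bu$ with $|E|>\lambda$ and $0\ne\bu\in\ell^1$. Then for each $\omega$ there is $C<\infty$ such that
\[
\|\chi_{[E-\epsilon,E+\epsilon]}(\cS_\omega)\be\|^2\le C\epsilon\qquad\text{for }0<\epsilon\le1\text{ and }\be\in\{\bd_0,\bg_0\}.
\]
\end{lemma}

\begin{proof}
By \eqref{dual}, $\psi=(a,b)^{\mathsf T}=\cD_{\theta,\omega}\bu$ is a bounded solution of $\cS_\omega\psi=E\psi$. By the form of $V$, so is $(\overline a,-\overline b)^{\mathsf T}$. Apply Lemma \ref{wronskian} to \eqref{scalarH}, where $w=2\kappa p$ by \eqref{recover}. Since $\widehat p$ is continuous, the conclusion holds at every point, and in particular at $\omega$:
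\[
d:=\Im(a_1\overline{a_0})=\Im\big(\ee(-\theta)\widehat p(\omega+\beta)\overline{\widehat p(\omega)}\big)\ne0.
\]

Let $\phi=(f,g)^{\mathsf T}$ be a unit vector in the range of $\chi_{[E-\epsilon,E+\epsilon]}(\cS_\omega)$. It suffices to show that $|\phi(0)|^2\le C\epsilon$, with $C$ independent of $\phi$ and $\epsilon$. The vector $h=(\cS_\omega-E)\phi$ has norm at most $\epsilon$. The Wronskian $W_m=\overline{a_m}f_{m+1}-\overline{a_{m+1}}f_m$ satisfies $\|W\|_{\ell^2}\le2\|\psi\|_\infty$ and, because $V$ is Hermitian,
\[
W_m-W_{m-1}=\langle\psi(m),h(m)\rangle_{\C^2}.
\]
By the Cauchy--Schwarz inequality,
\[
|W_0|^2=\sum_{m\le0}\big(|W_m|^2-|W_{m-1}|^2\big)\le2\|W\|_{\ell^2}\|\psi\|_\infty\|h\|\le4\|\psi\|_\infty^2\,\epsilon.
\]
The second solution gives the same bound for $W_0'=a_0f_1-a_1f_0$. Since $a_0W_0-\overline{a_0}W_0'=2idf_0$, we get $|f_0|^2\le C\epsilon$. Finally, the second component of $h(0)$ is $-i\lambda\sin2\pi\omega\,f_0-(E+\lambda\cos2\pi\omega)g_0$. Hence $|g_0|\le(\lambda|f_0|+\epsilon)/(|E|-\lambda)$, which completes the proof.
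\end{proof}

\begin{proof}[Proof of Theorem \ref{acS}]
Fix $\omega$ and $\be\in\{\bd_0,\bg_0\}$, and let $\mu$ be the spectral measure of $\be$ for $\cS_\omega$. The symmetric derivative of a finite positive measure is infinite almost everywhere with respect to its singular part \cite[Theorem 7.15]{Rud}. So the singular part of $\mu|_U$ is carried by the Borel set
\[
Z=\Big\{E\in U:\ \sup_{j\in\mathbb N}\,j\,\mu\big([E-1/j,E+1/j]\big)=\infty\Big\}.
\]
Almost every $\theta$ is non-$2\alpha$-rational and satisfies the conclusion of Theorem \ref{AL}. For such $\theta$, Lemma \ref{lipschitz} shows that $Z$ contains no eigenvalue of $\cH_\theta$. As the spectrum of $\cH_\theta$ in $U$ is pure point, $\chi_Z(\cH_\theta)=0$. Proposition \ref{series} now gives $\mu(Z)=0$, so $\mu|_U$ is absolutely continuous.

Since $\omega$ was arbitrary, translation gives the same conclusion for all $\bd_m$ and $\bg_m$, and these vectors form a basis.
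\end{proof}

\subsection{Proof of Theorem \ref{main2}}
Combine Theorems \ref{scS} and \ref{acS}.\qed

\begin{remark}
Both regimes contain spectrum. Let $A$ be $\cH_\theta$ or $\cS_\omega$. Then $\|A\bg_n\|=\lambda$, so $\langle\bg_n,(A^2-\lambda^2)\bg_n\rangle=0$. In the two cases, $(A^2-\lambda^2)\bg_n$ equals $\frac\lambda2(v_{n-1}\bd_{n-1}-v_{n+1}\bd_{n+1})$ and $i\lambda\sin2\pi\omega_n\,(\bd_{n-1}+\bd_{n+1})$ respectively, which is nonzero for some $n$. So $A^2-\lambda^2$ is indefinite, and $A$ has spectrum both in $(-\lambda,\lambda)$ and outside $[-\lambda,\lambda]$.
\end{remark}

\end{document}
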